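# A one-step proof of Lipschitz regularity for vectorial almost-minimizers of the $p$-Bernoulli functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayrami, Fotouhi and Shahgholian proved that almost-minimizers of $\int\sum_i|\nabla u_i|^p+\lambda\chi_{\{|u|>0\}}$ with nonnegative components are locally Lipschitz for every $1<p<\infty$. We give a short direct proof. The density of the zero set is controlled by a variance, and this makes one explicit quantity almost decreasing from each scale to the next. The proof uses no preliminary continuity, compactness argument, Harnack inequality or sign condition. In a separate section we prove Lipschitz regularity up to the boundary for all $1<p<\infty$.

## 1. Introduction

Let $D\subset\mathbb R^n$ be open, $1<p<\infty$, $m\ge1$ and $\lambda>0$. For $v=(v_1,\dots,v_m)$ put
$$
J(v;U)=\int_U\Big(\sum_{i=1}^m|\nabla v_i|^p+\lambda\chi_{\{|v|>0\}}\Big)\,dx .
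$$
Let $\omega:(0,\infty)\to[0,\infty)$ be nondecreasing. A map $u\in W^{1,p}_{\rm loc}(D;\mathbb R^m)$ is an *almost-minimizer with gauge $\omega$* if
$$
J(u;B)\le(1+\omega(r))\,J(v;B)\tag{1}
$$
for every ball $B\Subset D$ of radius $r$ and every $v\in u+W^{1,p}_0(B;\mathbb R^m)$.

**Theorem 1.** *Let $u$ be an almost-minimizer with gauge $\omega$, let $B_{2R}(x_0)\Subset D$, and suppose that $I=\int_0^{2R}\sqrt{\omega(r)}\,\frac{dr}{r}$ is finite. Then*
$$
\operatorname*{ess\,sup}_{B_R(x_0)}\sum_i|\nabla u_i|^p\le Ce^{CI}\Big(\lambda+\frac1{|B_{2R}|}\int_{B_{2R}(x_0)}\sum_i|\nabla u_i|^p\Big),\qquad C=C(n,p).
$$
*In particular, if $\omega(r)=\kappa r^\beta$ with $\kappa\ge0$ and $\beta>0$, then $u$ is locally Lipschitz in $D$.*

The last sentence contains the main theorem of Bayrami, Fotouhi and Shahgholian [2, Theorem 1.1], whose admissible maps have nonnegative components. The only competitor we use in (1) is the componentwise $p$-harmonic replacement of $u$. Its components are nonnegative if those of $u$ are. So the proof also applies when (1) is assumed only for nonnegative competitors.

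### Previous results

For scalar nonnegative minimizers, Lipschitz regularity is due to Alt and Caffarelli [1] when $p=2$, and to Danielli and Petrosyan [5] for general $p$. For scalar almost-minimizers with $p=2$ it is due to David and Toro [7]. De Silva and Savin [9] gave another proof, based on a dichotomy. Dipierro, Ferrari, Forcillo and Valdinoci [11] treated $m=1$ and $p>\max\{1,2n/(n+2)\}$. Scalar problems with Orlicz growth are studied in [6].

The theorem for all $p$ and $m$ was proved in [2], in five stages:

1. Hölder continuity;
2. $C^{1,\eta}$ regularity in $\{|u|>0\}$;
3. a Caccioppoli inequality;
4. linear growth at the free boundary, by blow-up and the strong minimum principle;
5. a case analysis on the distance to the free boundary.

Pontes, da Silva and Yang [14] extended this scheme to Orlicz growth.

The closest argument to ours is that of De Philippis, Hirsch and Nahon [8]. They treat exact minimizers of quadratic Bernoulli energies, including vectorial and higher-order ones, with no sign condition. They bound the distance to the harmonic replacement by the measure of the zero set, and deduce an oscillation decay estimate with an error term. They then prove a BMO bound and a decay lemma for the density of the zero set. They iterate density, oscillation and mean together, and conclude according to the distance to the free boundary. Their abstract theorem does not cover Theorem 1: it allows no error term from $\omega$, and it requires Lipschitz comparison fields.

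### What is new

We start from the same kind of comparison and oscillation estimates as [8]. The new step is to close them with the elementary inequality (5) below:
$$
(\text{density of the zero set})\times(\text{mean square})\le\text{variance}.
$$
When the mean energy is large, (5) lets the decay of the variance absorb the volume term *at the same scale*. No separate decay estimate for the zero set is needed, and the theorem follows from the single recursion (8). Points near the free boundary and points far from it are treated identically.

The principle that only scales with a large gradient need attention goes back to Chipot and Evans [4], and also underlies [8, 9]. The Dini condition on $\sqrt\omega$ is familiar from almost-minimizers without a free boundary [12].

Compared with [2], Theorem 1 removes the sign condition, allows Dini gauges, and gives an explicit estimate independent of $m$. Section 2 contains its complete proof. Section 3, which is not needed for Theorem 1, extends the boundary theorem of [2] from $p\ge2$ to all $p>1$.

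## 2. Proof of Theorem 1

### Notation and two standard facts

For a ball $B$ and a vector-valued $f\in L^2(B)$, let $(f)_B$ be the mean of $f$ on $B$, and set
$$
\|f\|_B=\Big(\frac1{|B|}\int_B|f|^2\Big)^{1/2},\qquad E(f,B)=\|f-(f)_B\|_B .
$$
Then $E(\cdot,B)$ is a seminorm, and $E(f,B)^2=\|f\|_B^2-|(f)_B|^2$. On the concentric ball $tB$, $0<t\le1$, we have $\|f\|_{tB}\le t^{-n/2}\|f\|_B$.

Let $V(z)=|z|^{(p-2)/2}z$ and $V(0)=0$, so that $|V(z)|^2=|z|^p$.

**Convexity.** There is $c_p\in(0,1]$ such that
$$
|b|^p-|a|^p-p|a|^{p-2}a\cdot(b-a)\ \ge\ c_p|V(b)-V(a)|^2\qquad(a,b\in\mathbb R^n).\tag{2}
$$
To check this, note that for fixed $|a|$ and $|b|$ both sides are affine in $a\cdot b$. So it suffices to consider collinear vectors. The case $a=0$ is trivial, and by homogeneity we may take $a=1$, $b\in\mathbb R$. The left side divided by $|V(b)-1|^2$ is continuous and positive for $b\ne1$. It tends to $2(p-1)/p$ as $b\to1$ and to $1$ as $|b|\to\infty$, so its infimum is positive.

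**The $C^{1,\alpha}$ estimate for $p$-harmonic functions.** There are $C_0,\alpha>0$, depending only on $n$ and $p$, such that every $p$-harmonic function $h\in W^{1,p}(B)$ satisfies
$$
E(V(\nabla h),tB)\le C_0t^\alpha E(V(\nabla h),B)\qquad(0<t\le\tfrac12).\tag{3}
$$
This is [10, Theorem 6.4]; see also [3, Section 2]. It is the only regularity result used in this section. It concerns only the equation $\Delta_ph=0$, and the proof in [2] relies on the same theorem.

Fix $\tau\in(0,\frac12]$ with $C_0\tau^\alpha\le\frac14$, and put
$$
A=\tau^{-n/2},\qquad K=8A/\sqrt{c_p},\qquad F=\big(V(\nabla u_1),\dots,V(\nabla u_m)\big).
$$
Thus $A,K\ge1$ and $|F|^2=\sum_i|\nabla u_i|^p$.

In Steps 1–3 we fix a ball $B\Subset D$ of radius $r$ and write
$$
M=\|F\|_B,\qquad E=E(F,B),\qquad \theta=\frac{|B\cap\{u=0\}|}{|B|}.
$$

### Step 1. Comparison

Let $h_i\in u_i+W^{1,p}_0(B)$ be $p$-harmonic, and put $H=(V(\nabla h_1),\dots,V(\nabla h_m))$. Integrate (2) with $a=\nabla h_i$ and $b=\nabla u_i$. The linear term integrates to zero by the equation for $h_i$. Summing over $i$ gives
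$$
c_p\|F-H\|_B^2\le M^2-\|H\|_B^2 .
$$
In particular $\|H\|_B\le M$. Testing (1) with $(h_1,\dots,h_m)$ gives
$$
M^2+\lambda(1-\theta)\le(1+\omega(r))\big(\|H\|_B^2+\lambda\big).
$$
Therefore
$$
c_p\|F-H\|_B^2\le\lambda\theta+\omega(r)(M^2+\lambda).\tag{4}
$$

### Step 2. The variance controls the zero set

The gradient of a Sobolev function vanishes almost everywhere on its zero set. Hence $F=0$ almost everywhere on $\{u=0\}$, and the Cauchy–Schwarz inequality gives $|(F)_B|^2\le(1-\theta)M^2$. Since $E^2=M^2-|(F)_B|^2$, this says
$$
\theta M^2\le E^2.\tag{5}
$$
If $M\ge K\sqrt\lambda$, then $\lambda\theta\le E^2/K^2$ and $\lambda\le M^2$. So (4) yields
$$
\|F-H\|_B\le\frac{E}{8A}+\sqrt{\frac{2\omega(r)}{c_p}}\;M\qquad\text{if }M\ge K\sqrt\lambda.\tag{6}
$$

### Step 3. An almost decreasing quantity

Define
$$
\Phi(B)=\|F\|_B+2A\,E(F,B),\qquad \Psi(B)=\max\big\{\Phi(B),\,3A^2K\sqrt\lambda\big\}.
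$$
The triangle inequality gives
$$
\|F\|_{\tau B}\le|(F)_B|+\|F-(F)_B\|_{\tau B}\le M+AE.\tag{7}
$$
Squaring (3) and summing over the components gives $E(H,\tau B)\le\frac14E(H,B)$. Since $E(H,B)\le E+\|F-H\|_B$, we obtain
$$
E(F,\tau B)\le\tfrac14E(H,B)+A\|F-H\|_B\le\tfrac14E+2A\|F-H\|_B .
$$

If $M\ge K\sqrt\lambda$, the last two displays and (6) give
$$
\Phi(\tau B)\le M+\tfrac32AE+4A^2\|F-H\|_B\le M+2AE+C_1\sqrt{\omega(r)}\,M,
$$
where $C_1=4A^2\sqrt{2/c_p}$. The right side is at most $(1+C_1\sqrt{\omega(r)})\,\Phi(B)$.

If $M<K\sqrt\lambda$, then simply
$$
\Phi(\tau B)\le3A\|F\|_{\tau B}\le3A^2M\le3A^2K\sqrt\lambda .
$$

In both cases,
$$
\boxed{\ \Psi(\tau B)\le\big(1+C_1\sqrt{\omega(r)}\big)\,\Psi(B).\ }\tag{8}
$$

### Step 4. Conclusion

Let $x\in B_R(x_0)$ and $r_k=\tau^kR$. The intervals $(r_k,2r_k)$ are disjoint and $\omega$ is nondecreasing, so $\sum_{k\ge0}\sqrt{\omega(r_k)}\le I/\log2$. Iterating (8), we get for every $k$
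$$
\|F\|_{B_{r_k}(x)}\le\Psi(B_{r_k}(x))\le e^{C_1I/\log2}\,\Psi(B_R(x))\le Ce^{CI}\big(\|F\|_{B_{2R}(x_0)}+\sqrt\lambda\big).
$$
By Lebesgue's differentiation theorem, the left side tends to $|F(x)|$ for almost every $x$. Squaring proves the estimate.

For $\omega(r)=\kappa r^\beta$ we have $I=2\sqrt\kappa\,(2R)^{\beta/2}/\beta<\infty$. Hence $\nabla u\in L^\infty_{\rm loc}(D)$, and $u$ has a locally Lipschitz representative. ∎

## 3. A complement: regularity up to the boundary

The following theorem was obtained in [2, Theorem 4.7] for $p\ge2$ and nonnegative components. See [15] for an extension to superquadratic Orlicz growth. Neither restriction is needed.

**Theorem 2.** *Let $1<p<\infty$, $0<\sigma<1$, $\kappa\ge0$ and $\beta>0$. Let $D$ be a bounded $C^{1,\sigma}$ domain, $g\in C^{1,\sigma}(\overline D;\mathbb R^m)$ and $u\in g+W^{1,p}_0(D;\mathbb R^m)$. Suppose that*
$$
J(u;D\cap B_r(x))\le(1+\kappa r^\beta)\,J(v;D\cap B_r(x))
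$$
*for every ball $B_r(x)$ and every $v\in u+W^{1,p}_0(D\cap B_r(x);\mathbb R^m)$. Then $u$ is Lipschitz on $\overline D$.*

Fix $x\in D$ and write $D_r=D\cap B_r(x)$. Constants may now depend on the data of the theorem and on $\|\nabla u\|_{L^p(D)}$, but not on $x$.

In place of (3) we use Lieberman's $C^{1,\alpha}$ estimate up to the boundary [13], in its standard local, scale-invariant form. There are $R,C,\alpha_0>0$ with the following property. If $r\le R$ and $h\in W^{1,p}(D_r)$ is $p$-harmonic with trace $g_i$ on $\partial D\cap B_r(x)$, then
$$
\sup_{D_{r/2}}|\nabla h|+r^{\alpha_0}[\nabla h]_{C^{0,\alpha_0}(D_{r/2})}\le C\Big(1+\frac1{|D_r|}\int_{D_r}|\nabla h|^p\Big)^{1/p}.\tag{9}
$$
As usual, the supremum norm of the solution has been replaced by its energy, using local boundedness and Poincaré's inequality.

The right side of (9) involves the energy rather than the variance. We therefore use a stopping radius, together with a decay estimate for the zero set in the spirit of [8, 9].

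*Proof.* Write $\|\cdot\|_r$ for the averaged $L^2$ norm on $D_r$. Define $F$ as before, and define $M(r)$, $E(r)$, $\theta(r)$ and $H_r$ as in Section 2, with $D_r$ in place of $B$. Put $d(r)=\|F-H_r\|_r$.

For $r\le R$ we have $|D_r|\ge cr^n$. Hence $\|f\|_{tr}\le Ct^{-n/2}\|f\|_r$ for $0<t\le1$. Also, $M$ is continuous and $M(r)\le Cr^{-n/2}$.

Let $L\ge1$ be large, so that in particular $M(R)<L$. The constants below are independent of $L$. Suppose that $M(r)\ge2L$ for some $r\le R$. Let $\rho$ be the largest radius in $(0,R]$ with $M(\rho)=2L$, and let $s$ be the smallest radius in $(\rho,R]$ with $M(s)=L$. Then
$$
M\le2L\ \text{ on }[\rho,R],\qquad M\ge L\ \text{ on }[\rho,s],\qquad s\le CL^{-2/n}.
$$

Step 1 did not use the shape of $B$, so (4) gives
$$
d(r)\le C\sqrt{\theta(r)}+CLr^{\beta/2}\qquad(\rho\le r\le R).\tag{10}
$$
The map $V$ is $p/2$-homogeneous and locally Hölder continuous, and $\|H_r\|_r\le M(r)$. So (9) gives, for some $\gamma>0$,
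$$
\operatorname*{osc}_{D_{tr}}H_r\le Ct^\gamma L\qquad(\rho\le r\le R,\ 0<t\le\tfrac12).\tag{11}
$$

*Decay of $d$.* Fix $\eta\in(0,\frac12]$ such that $C\eta^\gamma\le\frac12$ in (11). Let $\rho\le r\le\eta s$, and put
$$
H=H_{r/\eta},\qquad \delta=\|F-H\|_r\le Cd(r/\eta).
$$
On $D_r$ we have $|H|\ge\|H\|_r-L/2\ge L/2-\delta$. Since $F=0$ almost everywhere on $\{u=0\}$, it follows that $\sqrt{\theta(r)}\,(L/2-\delta)\le\delta$. Thus $\sqrt{\theta(r)}\le4\delta/L$, and (10) gives
$$
d(r)\le CL^{-1}d(r/\eta)+CLr^{\beta/2}.
$$
For the remaining $r\in[\rho,R]$ we have $r>\eta s$, and we use $\sqrt{\theta(r)}\le1\le C(r/s)^{\beta/2}$ in (10).

Consequently the number $S=\sup_{\rho\le r\le R}r^{-\beta/2}d(r)$, which is finite by (10), satisfies
$$
S\le CL^{-1}S+C(s^{-\beta/2}+L).
$$
For large $L$ we absorb the first term. With $\ell=\min\{R,L^{2/\beta}s\}$, this gives
$$
d(r)\le CL\,(r/\ell)^{\beta/2}\qquad(\rho\le r\le R).\tag{12}
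$$
Note that $s/\ell\le\max\{CL^{-2/n},L^{-2/\beta}\}$, which tends to $0$ as $L\to\infty$.

*Decay of $E$.* For $r\in[\rho,s]$ take $t=(r/\ell)^\mu$, where $\mu=\beta/(n+\beta+2\gamma)$. For large $L$ we have $t\le\frac12$ and $\rho\le r/t\le\ell\le R$. By (11) and (12),
$$
\begin{aligned}
E(r)&\le\operatorname*{osc}_{D_r}H_{r/t}+Ct^{-n/2}d(r/t)\\
&\le CL\big(t^\gamma+t^{-(n+\beta)/2}(r/\ell)^{\beta/2}\big)\le CL\,(r/\ell)^{\gamma\mu}.
\end{aligned}
$$

*Conclusion.* As in (7), $M(r')\le M(r)+CE(r)$ whenever $r/2\le r'\le r$. Summing over the radii $r=2^{-k}s\ge\rho$ gives
$$
2L=M(\rho)\le L+CL\,(s/\ell)^{\gamma\mu}.
$$
This is false once $L$ exceeds a threshold independent of $x$. For such $L$ we therefore have $M(r)<2L$ for all $r\le R$ and all $x\in D$. Hence $|F|\le2L$ almost everywhere in $D$. Since $D$ is a bounded Lipschitz domain, $u$ is Lipschitz on $\overline D$. ∎
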